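\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Add}{Add}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\rest}{{\restriction}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
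\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\begin{frontmatter}

\title{Separating the cardinal characteristics at $\ka$\\ in a small $\fru(\ka)$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a supercompact cardinal $\ka$ we force
$\ka^+<\frs(\ka)<\frb(\ka)<\frd(\ka)<\frr(\ka)<\fru(\ka)<2^\ka$
while keeping $\ka$ supercompact. Under GCH we obtain every assignment of regular values above $\ka$ that respects the provable order of these six cardinals, except those with $\frs(\ka)=\frr(\ka)<\fru(\ka)$. This extends a theorem of Brooke-Taylor, Fischer, Friedman and Montoya, in which the first five are equal, and answers a question of Benhamou and Goldberg. For $\ka=\omega$ the construction needs no large cardinals and gives ccc extensions with $\frr<\fru$ and arbitrarily large continuum.
\end{abstract}

\end{frontmatter}

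\section{Introduction}

At a strongly inaccessible cardinal $\ka$, the splitting, unbounding, dominating, reaping and ultrafilter numbers are linearly ordered:
\begin{equation}\label{chain}
\frs(\ka)\le\frb(\ka)\le\frd(\ka)\le\frr(\ka)\le\fru(\ka)\le2^\ka .
\end{equation}
The first and third inequalities, which can fail at $\omega$, are due to Raghavan and Shelah \cite{RS1,RS2}. Cummings and Shelah \cite{CS} determined the possible values of $\frb(\ka)$, $\frd(\ka)$ and $2^\ka$, and Ben-Neria and Garti \cite{BNG} studied configurations involving $\frs(\ka)$ and $\frr(\ka)$. Much less is known when $\fru(\ka)$ is required to be smaller than $2^\ka$.

Models of $\fru(\ka)<2^\ka$ with $\ka$ supercompact go back to unpublished work of Carlson, and to Garti and Shelah \cite{GaS}, who adapted a construction of D\v{z}amonja and Shelah \cite{DzS}. Brooke-Taylor, Fischer, Friedman and Montoya \cite{BFFM} showed that the first five cardinals in \eqref{chain}, together with $\fra(\ka)$ and the invariants of the meager ideal, can share any regular value $\ka^*>\ka$ while $2^\ka$ is large. Benhamou and Goldberg \cite{BG} proved that the five cardinals coincide whenever some uniform ultrafilter on $\ka$ has a $\subseteq^*$-decreasing base. They asked whether $\frb(\ka)<\fru(\ka)<2^\ka$ or $\frd(\ka)<\fru(\ka)<2^\ka$ can hold at a measurable cardinal. Benhamou, Cummings, Goldberg, Hayut and Poveda \cite{BCGHP} answered the first question by forcing $\frb(\ka)<\frd(\ka)=\fru(\ka)<2^\ka$. To our knowledge the second has remained open, and $\frr(\ka)<\fru(\ka)$ has not been obtained at any regular uncountable cardinal. At $\omega$, Goldstern and Shelah \cite{GoS} obtained $\frr=\aleph_1<\fru=2^{\aleph_0}=\aleph_2$.

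We show that all the inequalities in \eqref{chain} can be strict at once. We start from a very symmetric iteration which diagonalizes all small $\ka$-complete filters. Its Cohen coordinates are arranged in rows, and a preliminary forcing links certain coordinates in different rows. We keep only the \emph{local} conditions, those that can be described from the links among a few rows. There are enough local ultrafilters to make $\frr(\ka)$ small. They cannot be assembled into an equally small base, because a link unknown to two local sets can be altered so as to make these sets almost disjoint (Lemma~\ref{key}). The values of $\fru(\ka)$ and $2^\ka$ are then fixed by intersecting the poset with an elementary submodel.

Several tools are borrowed. Non-linear iterations come from \cite{He74,CS} and, for generalized Mathias forcing, from \cite{BCGHP}. Goldstern, Kellner, Mej\'ia and Shelah used symmetric iterations to preserve splitting families on $\omega$ \cite{GKMS2}, and introduced the method of intersecting with chains of submodels \cite{GKMS1}. The master condition in Lemma~\ref{ultrafilter} follows \cite{DzS,BFFM}. What is new is the use of links and local conditions.

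The model is built in Section 3 and its characteristics are computed in Section 4. Section 5 completes the proof of the following theorem and lists its consequences.

\begin{thm}\label{main}
Let $\ka$ be either $\omega$ or a supercompact cardinal made indestructible by the Laver preparation. Let $\ka<\sigma\le\beta\le\delta\le\rho\le\mu\le\Gamma$ be cardinals such that
\begin{itemize}
\item[(a)] $\sigma$ and $\beta$ are regular, $\cf([\delta]^{<\beta},\subseteq)=\delta$, $\cf([\rho]^{<\sigma},\subseteq)=\rho$ and $\Gamma^\ka=\Gamma$;
\item[(b)] either $\mu=\rho$, or $\mu$ is regular and $\sigma<\rho$.
\end{itemize}
Then some $\ka$-directed closed, $\ka^+$-cc poset of size $\Gamma$ forces
\begin{gather*}
\frs(\ka)=\sigma,\qquad \frb(\ka)=\fra(\ka)=\add(\calM_\ka)=\non(\calM_\ka)=\beta,\\
\frd(\ka)=\cov(\calM_\ka)=\cof(\calM_\ka)=\delta,\\
\frr(\ka)=\rho,\qquad \fru(\ka)=\mu,\qquad 2^\ka=\Gamma .
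\end{gather*}
If $\ka>\omega$, the value of $\fru(\ka)$ is witnessed by a normal ultrafilter. If $\Gamma^{<\sigma}=\Gamma$, the poset can be chosen to force $\frp(\ka)=\sigma$ as well.
\end{thm}

The case $\sigma=\mu=\ka^*$ gives the displayed equalities in the main theorem of \cite{BFFM}, under the same hypotheses. We do not consider the independence and distributivity numbers, which are also treated there.

\section{Preliminaries}

We identify subsets of $\ka$ with elements of $2^\ka$, and $+$ denotes pointwise addition modulo $2$. We write $X\subseteq^*Y$ if $|X\setminus Y|<\ka$. A poset is \emph{$\ka$-directed closed} if each of its directed subsets of size $<\ka$ has a lower bound. We write $\QQ\lessdot\PP$ if $\QQ$ is a suborder of $\PP$ with the same compatibility relation whose maximal antichains remain maximal in $\PP$. In that case every $\QQ$-generic filter extends, by further forcing, to a $\PP$-generic one, so the two posets force the same absolute statements about $\QQ$-names. The poset $\Add(\lambda,\theta)$ consists of the partial functions from $\theta$ to $\lambda$ of size $<\lambda$.

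Call a model \emph{prepared} if $\ka=\omega$, or if it arises from a model in which $\ka$ is supercompact by the Laver preparation followed by a possibly trivial $\ka$-directed closed forcing. We need Laver's theorem together with the embeddings constructed in its proof.

\begin{thm}[Laver, \cite{Lav}; see also \cite{Cum}]\label{laver}
Let $\ka>\omega$, let $W$ be prepared, and let $H$ be generic over $W$ for a $\ka$-directed closed poset. Then $\ka$ is supercompact in $W[H]$. Moreover, for every sufficiently large cardinal $\nu$ there is a forcing extension $W'$ of $W[H]$, with no new $\nu$-sequences of ordinals, in which there is an elementary $j:W\to M$ with critical point $\ka$ such that $j(\ka)>\nu$ and $M$ is closed under $\nu$-sequences in $W'$.
\end{thm}

For the second assertion, one lets the Laver function anticipate the whole forcing done after the preparation, including the poset for $H$. One then forces with the tail of the image of the preparation, and with the image of the forcing leading to $W$ below a master condition.

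\begin{thm}[Hajnal, \cite{Haj}]\label{free}
If $\sigma<\rho$ are infinite cardinals and $a_i\in[\rho]^{<\sigma}$ for $i<\rho$, then there is $S\in[\rho]^\rho$ such that $i'\notin a_i$ for all distinct $i,i'\in S$.
\end{thm}

\section{The model}

Let $V$ be prepared and fix cardinals as in Theorem~\ref{main}. Put $\lambda=\Gamma^+$ and $\theta=\lambda^+$. Until Section 5 we assume that $2^\Gamma=\lambda$.

Fix cofinal families $L\subseteq[\delta]^{<\beta}$ and $I\subseteq[\rho]^{<\sigma}\setminus\{\emptyset\}$ of sizes $\delta$ and $\rho$. Passing to a cofinal subfamily, we may assume that $L$ is well-founded under inclusion. Note that:
\begin{itemize}
\item fewer than $\beta$ members of $L$ have a strict upper bound in $L$, and fewer than $\delta$ members of $L$ do not cover $\delta$;
\item fewer than $\sigma$ members of $I$ have an upper bound in $I$, and fewer than $\rho$ members of $I$ do not cover $\rho$.
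\end{itemize}
These facts persist after a $\lambda$-closed forcing followed by a $\ka^+$-cc forcing.

\subsection{Generic links}

A \emph{link} is a triple $(i,i',z)$ with $i<i'<\rho$ and $z\in2^\ka$. Let $\Lambda$ consist of all links and the symbol $0$. Force with partial functions of size $<\lambda$ to add a function
\[
K:\theta\to\Lambda\times\lambda\times\lambda,\qquad K(\xi)=(w(\xi),k_0(\xi),k_1(\xi)),
\]
and put $W=V[K]$. This forcing is $\lambda$-directed closed and $\theta$-cc. For $a\in I$, let $w_a(\xi)=w(\xi)$ if $w(\xi)$ is a link $(i,i',z)$ with $i,i'\in a$, and let $w_a(\xi)=0$ otherwise. Put
\[
K_a(\xi)=(w_a(\xi),k_0(\xi)),\qquad V_a=V[K_a].
\]
If $a\subseteq b$ then $V_a\subseteq V_b$. The coordinates $k_0,k_1$ serve only to simplify the next proof, which is a standard argument about Cohen extensions.

\begin{lem}\label{transfer}
Let $a\in I$.
\begin{enumerate}
\item $V_a$ is prepared and is closed under $\Gamma$-sequences in $W$. Every subset of $V_a$ of size $\le\lambda$ in $W$ is contained in a set of size $\le\lambda$ in $V_a$.
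\item $V_a$ and $W$ satisfy the same formulas with parameters from $V\cup(H(\theta)\cap V_a)$.
\end{enumerate}
\end{lem}

\begin{proof}
The map sending a possible value of $K(\xi)$ to the corresponding value of $K_a(\xi)$ has range of size $\lambda$, and all its fibers have size $\lambda$. So $V_a$ is an $\Add(\lambda,\theta)$-extension of $V$, and $W$ is an $\Add(\lambda,\theta)$-extension of $V_a$. This gives (1).

By the chain condition, finitely many parameters as in (2) lie in $V[K_a\rest\xi]$ for some $\xi<\theta$. Both $V_a$ and $W$ are $\Add(\lambda,\theta)$-extensions of this model, and $\Add(\lambda,\theta)$ is weakly homogeneous.
\end{proof}

\subsection{A symmetric Mathias iteration}

Work in $W$. Fix in $V$ a bijection $\langle\cdot,\cdot\rangle:\ka\times\ka\to\ka$. In any model, let $\mathcal H$ be the filter generated by the sets
\[
\{\langle\alpha,\alpha'\rangle:\alpha\ge\alpha_0\text{ and }\alpha'>f(\alpha)\}\qquad(\alpha_0<\ka,\ f\in\ka^\ka).
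\]
It is $\ka$-complete and its members are unbounded.

The coordinates of the iteration are called \emph{nodes}. Each node $t$ carries a set $F_t$ of names, which is to be diagonalized. The \emph{base nodes} are the elements $u$ of $B=\rho\times\theta$, with $F_u=\emptyset$. Every other node has a \emph{level} in $L$.

\begin{defn}\label{ambient}
We define the following by recursion on $L$. Here $J\subseteq L$ is downward closed, and a \emph{$J$-node} is a base node or a node with level in $J$. When $J=\{\ell'\in L:\ell'\subsetneq\ell\}$, we write $\ell$ in place of $J$.
\begin{enumerate}
\item $\bbA_J$ consists of the functions $p$ on fewer than $\ka$ many $J$-nodes such that $p(t)=(s^p_t,E^p_t)$, with $s^p_t\in2^{<\ka}$ and $E^p_t\in[F_t]^{<\ka}$. We call $s^p_t$ the \emph{stem} of $p$ at $t$. The restriction of a condition $p$ to the $J$-nodes is denoted $p\rest J$.
\item A \emph{$J$-name} is a set $\dot X\subseteq\ka\times\bbA_J$ of size $\le\ka$. It names the set $X=\{\alpha:\exists p\in G\ (\alpha,p)\in\dot X\}$.
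\item $q\le p$ if $\dom p\subseteq\dom q$ and the following hold for all $t\in\dom p$. First, $s^p_t\subseteq s^q_t$ and $E^p_t\subseteq E^q_t$. Second, if $t$ has level $\ell$, $\alpha\notin\dom s^p_t$ and $s^q_t(\alpha)=1$, then $q\rest\ell\Vdash_{\bbA_\ell}\alpha\in\dot X$ for all $\dot X\in E^p_t$.
\item A set $F$ of $\ell$-names is \emph{admissible} if $\bbA_\ell$ forces that any fewer than $\ka$ of its members have unbounded intersection. The nodes of level $\ell$ are:
\begin{itemize}
\item one node $h_\ell$, for which $F_{h_\ell}$ is the set of all $\ell$-names forced to belong to $\mathcal H$;
\item all \emph{triples} $t=(\ell,F,e)$, where $F$ is an admissible set of at most $\lambda$ many $\ell$-names and $e:\bigcup_{\dot X\in F}\supp\dot X\to2^\ka$. Here $F_t=F$.
\end{itemize}
\item Nodes, conditions and names are called \emph{objects}. Each has a \emph{support}, which is a subset of $B$. We put $\supp u=\{u\}$ for $u\in B$, $\supp h_\ell=\emptyset$ and $\supp(\ell,F,e)=\dom e$. The support of a condition $p$ is the union of the supports of the nodes $t\in\dom p$ and of the names in the sets $E^p_t$. The support of a name is the union of the supports of its conditions.
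\end{enumerate}
Let $\bbA=\bbA_L$. From now on, a \emph{name} without further qualification is an $L$-name.
\end{defn}

The label $e$ only distinguishes copies of the same Mathias forcing. All objects belong to $H(\theta)$, and in particular their supports have size at most $\lambda$. The definition uses only parameters from $V$. So by Lemma~\ref{transfer}, carrying it out in $V_a$ yields exactly the objects that lie in $V_a$, with the same order and supports.

Call two conditions \emph{aligned} if they have the same stem at every common node.

\begin{lem}\label{basic}
\leavevmode
\begin{enumerate}
\item If $r\in\bbA_J$ extends $p\rest J$, then replacing $p\rest J$ by $r$ in $p$ gives a common extension of $p$ and $r$. Hence $\bbA_J\lessdot\bbA$.
\item The coordinatewise union of a directed set of fewer than $\ka$ conditions is a lower bound for that set.
\item Two conditions are compatible if their stems are comparable at common base nodes and equal at all other common nodes.
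\item Any sequence of $\ka^+$ conditions has two aligned terms. Hence $\bbA$ is $\ka^+$-cc.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) is immediate from the definition. For (2), let $q$ be the union and let $p$ belong to the directed set. We show $q\rest J\le p\rest J$ by induction on levels. A new $1$ in a stem of $q$ at level $\ell$ already occurs in some $p'\le p$ from the set. Then $p'\rest\ell$ forces what is required, and $q\rest\ell\le p'\rest\ell$ by induction. In (3) the coordinatewise union is a common extension, since only stems at base nodes are lengthened. Item (4) follows from $\ka^{<\ka}=\ka$ and the $\Delta$-system lemma.
\end{proof}

So every $\bbA_J$-name for a subset of $\ka$, in the usual sense, is equivalent to a $J$-name. Also, every name is an $\ell$-name for some $\ell$.

If $G$ is $\bbA$-generic, let $G_J=G\cap\bbA_J$, and let $x_t\in2^\ka$ be the union of the stems at $t$ of the conditions in $G$. Its canonical name $\dot x_t$ consists of the pairs $(\alpha,p)$ with $\dom p=\{t\}$, $E^p_t=\emptyset$ and $s^p_t(\alpha)=1$. The sets $x_u$ for $u\in B$ are mutually $\ka$-Cohen generic.

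\begin{lem}\label{generic}
Let $G$ be $\bbA$-generic over $W$ and let $J\subseteq L$ be downward closed.
\begin{enumerate}
\item Let $t_1,\dots,t_n$ be nodes with levels outside $J$ such that $F=\bigcup_mF_{t_m}$ consists of $J$-names. Let $Y\in W[G_J]$ be a subset of $\ka$ such that $Y\cap\bigcap_{\dot X\in E}X$ is unbounded for all $E\in[F]^{<\ka}$. Then $Y\cap x_{t_1}\cap\dots\cap x_{t_n}$ is unbounded.
\item Every $x_t$ is unbounded, and $x_t\subseteq^*X$ for all $\dot X\in F_t$.
\item If $\ell\notin J$, then $x_{(\ell,\emptyset,\emptyset)}$ is $\ka$-Cohen generic over $W[G_J]$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), suppose that $p\rest J$ forces the hypothesis and that $t_1,\dots,t_n\in\dom p$. Extend $p\rest J$ to force some $\alpha$, as large as we wish, into $Y$ and into all members of the sets $E^p_{t_m}$. Then lengthen each stem $s^p_{t_m}$ by zeros, followed by a $1$ at $\alpha$. The result extends $p$, so (1) follows by density.

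For $t$ of level $\ell$, the first half of (2) is (1) with $Y=\ka$ and $J=\{\ell':\ell'\subsetneq\ell\}$. The second half holds because $\dot X$ can always be added to $E^p_t$. For (3), extend $p\rest J$ to force a specific extension of the stem into a given dense set, and lengthen the stem accordingly.
\end{proof}

A pair $g=(\pi,\bar z)$, where $\pi$ is a permutation of $B$ and $\bar z:B\to2^\ka$, acts on objects by recursion:
\begin{itemize}
\item $g(u)=\pi(u)$ for $u\in B$, and $g(h_\ell)=h_\ell$;
\item $g(\ell,F,e)=(\ell,g[F],e')$, where $e'(\pi(u))=e(u)+\bar z(u)$;
\item $g(p)$ has domain $g[\dom p]$ and value $(s^p_t,g[E^p_t])$ at $g(t)$, except that for a base node $t$ the stem is $s^p_t+\bar z(t)\rest\dom s^p_t$;
\item $g(\dot X)=\{(\alpha,g(p)):(\alpha,p)\in\dot X\}$.
\end{itemize}
By induction on levels, $g$ is an automorphism of each $\bbA_J$, the support of $g(o)$ is $\pi[\supp o]$, and $g(o)$ depends only on the restrictions of $\pi$ and $\bar z$ to $\supp o$. These maps form a group: $(\pi,\bar z)$ followed by $(\pi',\bar z')$ acts as $(\pi'\pi,\ \bar z+\bar z'\circ\pi)$. For $u\in B$, the name $g(\dot x_u)$ names $x_{\pi(u)}+\bar z(u)$. For other nodes, $g(\dot x_t)=\dot x_{g(t)}$.

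For $u,v\in B$ and $z\in2^\ka$, let $g^z_{u,v}$ be the pair in which $\pi$ transposes $u$ and $v$, and $\bar z$ is $z$ on $\{u,v\}$ and zero elsewhere. We allow $u=v$. Say that $p$ \emph{decides $u$ on $\dot Y$} if, for some $n\in2$, it forces that $x_u(\alpha)=n$ for all but boundedly many $\alpha\in\dot Y$.

\begin{lem}\label{twist}
Suppose that $p$ decides $u$ on $\dot Y$, that $q$ decides $v$ on $\dot Z$, and that $p$ and $q$ are aligned. Suppose that either $u=v$, or $u\notin\supp q$ and $v\notin\supp p$. Then for some $z\in2^\ka$, an extension of $p$ forces that $\dot Y\cap g^z_{u,v}(\dot Z)$ is bounded.
\end{lem}

\begin{proof}
Let $n$ and $n'$ be the values given by $p$ and $q$. Let $s=s^p_u$ and $s'=s^q_v$, where a missing stem is read as empty. There are $\ka$ many $z$ which are eventually constant with value $n+n'+1$ and make $s$ comparable with $s'+z\rest\dom s'$. Choose such a $z$ which differs from $e(u)+e'(v)$ whenever $(\ell,F,e)\in\dom p$, $(\ell',F',e')\in\dom q$, $u\in\dom e$ and $v\in\dom e'$. This excludes fewer than $\ka$ values. Put $g=g^z_{u,v}$.

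We claim that $p$ and $g(q)$ are compatible. Let $t=g(t')$ be a common node, with $t'\in\dom q$. If $t'=v$, then $t=u$ and the stems are comparable. If $v\notin\supp t'$, then also $u\notin\supp t'$. So $t=t'$, the stem of $q$ at $t$ is unchanged by $g$, and it equals that of $p$. In the remaining case $t'$ and $t$ are triples whose labels satisfy $e(u)=e'(v)+z$, which we excluded. Lemma~\ref{basic}(3) proves the claim.

Now $g(q)$ forces that $x_u+z$ is eventually $n'$ on $g(\dot Z)$, so that $x_u$ is eventually $n+1$ there. Since $p$ forces that $x_u$ is eventually $n$ on $\dot Y$, any common extension is as required.
\end{proof}

\begin{coroll}\label{split}
If $u\in B\setminus\supp\dot Y$, then $\bbA$ forces that if $Y$ is unbounded, so are $Y\cap x_u$ and $Y\setminus x_u$.
\end{coroll}

\begin{proof}
Otherwise some $p$ forces that $\dot Y$ is unbounded and decides $u$ on $\dot Y$. Apply Lemma~\ref{twist} with $q=p$, $v=u$ and $\dot Z=\dot Y$. Since $g^z_{u,u}(\dot Y)=\dot Y$, we get a contradiction.
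\end{proof}

\subsection{Local conditions}

A link $w(\xi)=(i,i',z)$ is an instruction that row $i'$ should use $x_{(i,\xi)}+z$ in place of $x_{(i',\xi)}$. The model $V_a$ knows only the instructions for which both rows lie in $a$. The other instructions that concern $a$ are carried out by an automorphism.

\begin{defn}
Let $a\in I$.
\begin{itemize}
\item $B_a$ is the set of $(i',\xi)\in a\times\theta$ such that $w_a(\xi)$ is not of the form $(i,i',z)$. It belongs to $V_a$ and has size $\theta$.
\item An \emph{$a$-code} is an object $o\in V_a$ with $\supp o\subseteq B_a$.
\item $g_a$ is the pair that agrees on the column $\rho\times\{\xi\}$ with $g^z_{(i,\xi),(i',\xi)}$ whenever $w(\xi)=(i,i',z)$ with $i\notin a$ and $i'\in a$, and is trivial on all other columns.
\item An object is \emph{$a$-local} if it is $g_a(o)$ for an $a$-code $o$. It is \emph{local} if it is $a$-local for some $a\in I$.
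\end{itemize}
Let $\PP_a$ and $\PP$ be the sets of $a$-local and of local conditions, ordered as in $\bbA$.
\end{defn}

\begin{lem}\label{local}
\leavevmode
\begin{enumerate}
\item If $a\subseteq b$, then every $a$-local object is $b$-local.
\item A condition is $a$-local if and only if its nodes and names are. A name is $a$-local if and only if its conditions are. Every $h_\ell$ is $a$-local.
\item If $(\ell,F,e)$ is $a$-local, so are the members of $F$. If $F$ is an admissible set of at most $\Gamma$ many $a$-local $\ell$-names, then $(\ell,F,e)$ is $a$-local for some $e$.
\item Let $w(\xi)=0$. If $i\in a$, then $(i,\xi)$ is $a$-local. If $i\notin a$, then $(i,\xi)$ is not in the support of any $a$-local object.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), define $g_{a,b}\in V_b$ like $g_a$, but from $w_b$ instead of $w$. It suffices to check that $g_{a,b}$ maps $B_a$ into $B_b$, and that the pairs $g_b\circ g_{a,b}$ and $g_a$ agree on $B_a$. Indeed, for an $a$-code $o$ it then follows that $g_{a,b}(o)$ is a $b$-code whose image under $g_b$ is $g_a(o)$.

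Let $u=(i',\xi)\in B_a$. If $w(\xi)$ is not of the form $(i,i',z)$, then all three pairs are trivial at $u$, and $u\in B_b$. Suppose that $w(\xi)=(i,i',z)$. Then $i\notin a$, so $g_a$ sends $u$ to $(i,\xi)$ with translation $z$. If $i\in b$, then $g_{a,b}$ does the same, $(i,\xi)\in B_b$, and $g_b$ is trivial on this column. If $i\notin b$, then $g_{a,b}$ is trivial on the column, $u\in B_b$, and $g_b$ agrees with $g_a$ there.

For (2) and (3), apply $g_a^{-1}$ and use that $V_a$ is transitive and closed under $\Gamma$-sequences. In (3) the code can be given the zero label. Item (4) holds because $g_a$ is trivial on column $\xi$.
\end{proof}

We shall use the following observation twice.
\begin{quote}
$(\dagger)$ If $\mathcal Y\in V_a$ is a set of at most $\lambda$ many $a$-codes and $o\in V_a$ is any object, then some $g=(\pi,0)\in V_a$ fixes all members of $\mathcal Y$ and maps $o$ to an $a$-code.
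\end{quote}
To see this, let $\pi$ exchange $\supp o\setminus B_a$ with a subset of $B_a$ which is disjoint from $\supp o$ and from the supports of the members of $\mathcal Y$. There is room because $|B_a|>\lambda$.

\begin{lem}\label{regular}
$\PP\lessdot\bbA$, and $\PP$ is closed under coordinatewise unions of directed sets of size $<\ka$.
\end{lem}

\begin{proof}
Let $C_a$ be the set of conditions which are $a$-codes. If two members of $C_a$ are compatible in $\bbA$, they have a common extension in $V_a$ by Lemma~\ref{transfer}, and hence one in $C_a$ by $(\dagger)$. So an antichain $\mathcal Y$ of $C_a$ has size $\le\ka$ and belongs to $H(\theta)\cap V_a$. If some condition of $\bbA$ is incompatible with all of $\mathcal Y$, then Lemma~\ref{transfer} gives such a condition in $V_a$, and $(\dagger)$ gives one in $C_a$. Thus $C_a\lessdot\bbA$. Applying $g_a$, we get $\PP_a\lessdot\bbA$.

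By Lemma~\ref{local}(1), any $\ka$ members of $\PP$ lie in a single $\PP_a$. It follows that $\PP\lessdot\bbA$. Closure under unions follows from Lemma~\ref{local}(2).
\end{proof}

The next lemma will bound $\frr(\ka)$ from above.

\begin{lem}\label{reap}
Let $\mathcal X$ be a set of at most $\lambda$ many $a$-local $\ell$-names. There is an $a$-local node $t$ such that, for each $\dot X\in\mathcal X$, it is forced that $x_t\subseteq^*X$ or $x_t\subseteq^*\ka\setminus X$.
\end{lem}

\begin{proof}
By Lemma~\ref{transfer}, $g_a^{-1}[\mathcal X]$ is contained in a set $\mathcal Y\in V_a$ of at most $\lambda$ many $\ell$-names which are $a$-codes. Work in $V_a$. This model is prepared, so its version of $\bbA_\ell$ forces that there is a uniform $\ka$-complete ultrafilter on $\ka$. Fix a name for one. For $\dot Y\in\mathcal Y$, let $\dot Y^*$ be an $\ell$-name for whichever of $Y$ and $\ka\setminus Y$ belongs to the ultrafilter. Then $t_0=(\ell,\{\dot Y^*:\dot Y\in\mathcal Y\},0)$ is a node which has the desired property with respect to $\mathcal Y$.

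By Lemma~\ref{transfer}, $t_0$ has this property in $W$ too. By $(\dagger)$ we may assume that it is an $a$-code. Take $t=g_a(t_0)$.
\end{proof}

We come to the main lemma, which will bound $\fru(\ka)$ from below.

\begin{lem}\label{key}
Let $\dot Y$ be an $a$-local name and $\dot Z$ a $b$-local name such that $\bbA$ forces $\dot Y\cap\dot Z$ to be unbounded. Let $D(\dot Y,\dot Z,a,b)$ be the set of all $\xi<\theta$ with $w(\xi)=0$ for which there are $i\in a\setminus b$, $i'\in b\setminus a$ and aligned conditions $p\in\PP_a$, $q\in\PP_b$ such that
\[
p\text{ decides }(i,\xi)\text{ on }\dot Y\qquad\text{and}\qquad q\text{ decides }(i',\xi)\text{ on }\dot Z.
\]
Then $|D(\dot Y,\dot Z,a,b)|\le\Gamma$.
\end{lem}

\begin{proof}
The codes $g_a^{-1}(\dot Y)$ and $g_b^{-1}(\dot Z)$ are the values under $K_a$ and $K_b$ of forcing terms $T_0,T_1\in V$. The following statement about $K$ is true in $V[K]$:
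\begin{quote}
$(*)$ $g_a(T_0^{K_a})$ and $g_b(T_1^{K_b})$ are names, and $\bbA$ forces their intersection to be unbounded.
\end{quote}
Here $\bbA$ stands for its definition, which does not mention $K$. Some condition $k\subseteq K$ forces $(*)$. We show that $D(\dot Y,\dot Z,a,b)\subseteq\dom k$.

Suppose that $i,i',p,q$ witness that some $\xi\notin\dom k$ belongs to this set. By symmetry assume $i<i'$. Put $u=(i,\xi)$ and $v=(i',\xi)$. Lemma~\ref{local}(4) gives $u\notin\supp q$ and $v\notin\supp p$. So by Lemma~\ref{twist} there is $z$ such that some condition forces $\dot Y\cap g^z_{u,v}(\dot Z)$ to be bounded.

Obtain $K'$ from $K$ by changing $w(\xi)$ from $0$ to $(i,i',z)$, and mark the objects computed from $K'$ with a prime. Then $K'$ is generic over $V$, it extends $k$, and $V[K']=W$. Since $i'\notin a$ and $i\notin b$, we have $K'_a=K_a$ and $K'_b=K_b$. Since $i\in a$, we have $g'_a=g_a$. Since $i\notin b$ and $i'\in b$, we have $g'_b=g^z_{u,v}\circ g_b$. Therefore $(*)$ for $K'$ says that $\bbA$ forces $\dot Y\cap g^z_{u,v}(\dot Z)$ to be unbounded. This is a contradiction.
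\end{proof}

For the upper bound on $\fru(\ka)$ we need an ultrafilter containing many of the generic sets.

\begin{lem}\label{ultrafilter}
Let $H$ be $\PP$-generic over $W$. In $W[H]$ there is a uniform $\ka$-complete ultrafilter $\calU$ on $\ka$, normal if $\ka>\omega$, with the following property. If $t=(\ell,F,e)$ is a local triple and $X\in\calU$ for all $\dot X\in F$, then $x_t\in\calU$.
\end{lem}

\begin{proof}
\emph{The case $\ka>\omega$.} Take $j:W\to M$ in $W'$ as in Theorem~\ref{laver}, with $\nu\ge|\bbA|^\ka$. In $W'$ the poset $j(\PP)$ is closed under coordinatewise unions of directed sets of size $\le\nu$. Let $m_0$ be the union of $j[H]$. By genericity, $m_0(j(t))=(x_t,j[F_t])$ for every local triple $t$. Note that the stem $x_t$ has length $\ka$.

List the local triples without repetition as $\langle t_\eta:\eta<\eta^*\rangle$, so that nodes of smaller level come earlier. We build a decreasing sequence $\langle m_\eta:\eta\le\eta^*\rangle$ in $j(\PP)$ such that $m_\eta$ agrees with $m_0$ at $j(t_{\eta'})$ for all $\eta'\ge\eta$. At limits take unions.

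Suppose that $m_\eta$ is given and $t_\eta=(\ell,F,e)$. Choose $m'\le m_\eta$ in $j(\PP)$ deciding ``$\ka\in j(\dot X)$'' for all $\dot X\in F$. Let $m''$ result from $m_\eta$ by replacing $m_\eta\rest j(\ell)$ with $m'\rest j(\ell)$. By Lemmas~\ref{basic}(1) and~\ref{local}, $m''$ belongs to $j(\PP)$ and extends $m_\eta$. It agrees with $m_0$ at $j(t_{\eta'})$ for $\eta'\ge\eta$, since none of these nodes has level strictly below $j(\ell)$. As $j(\PP)\lessdot j(\bbA)$ and each $j(\dot X)$ is a $j(\ell)$-name, the decisions of $m'$ are already made by $m''\rest j(\ell)$. If they are all positive, let $m_{\eta+1}$ be $m''$ with a $1$ appended to the stem at $j(t_\eta)$. This extends $m''$, because the set of names at that node is exactly $j[F]$. Otherwise let $m_{\eta+1}=m''$.

Force over $W'$ with $j(\PP)$ below $m_{\eta^*}$. Then $j$ lifts to $W[H]$. Let $\calU$ be the set of $X\subseteq\ka$ in $W[H]$ with $\ka\in j(X)$. No $\nu$-sequences have been added to $W[H]$, so $\calU\in W[H]$, and it is a normal ultrafilter there. If all members of $F_{t_\eta}$ name sets in $\calU$, then all decisions at step $\eta$ were positive. Hence $\ka\in j(x_{t_\eta})$.

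\emph{The case $\ka=\omega$.} Fix a well-order of $L$ extending inclusion. For each initial segment $J$, let $\mathcal B_J$ be the algebra of subsets of $\omega$ generated by the values of the local $J$-names. In $W[H]$ we choose increasing ultrafilters $\calU_J$ on $\mathcal B_J$ which contain no finite sets. The first is arbitrary, and at limits we extend the union of the earlier ones.

Let $\ell$ be the least element outside $J$. Consider $\calU_J$ together with the sets $x_t$, where $t$ is a local triple of level $\ell$ such that all members of $F_t$ name sets in $\calU_J$. By Lemma~\ref{generic}(1), applied to an $\bbA$-generic filter extending $H$, any finitely many of these sets have infinite intersection. Choose $\calU_{J\cup\{\ell\}}$ to contain them all. Finally, $\mathcal B_L$ is the power set of $\omega$ in $W[H]$, and $\calU=\calU_L$ is as required.
\end{proof}

\subsection{The final poset}

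Fix a $\PP$-name $\dot\calU$ for an ultrafilter as in Lemma~\ref{ultrafilter}. Let $\tau=\mu$ if $\mu>\rho$, and $\tau=\sigma$ otherwise. Then $\tau$ is regular, $\tau\ge\sigma$ and $\rho\cdot\tau=\mu$.

Let $\Omega$ be a large regular cardinal and $\lhd$ a well-order of $H(\Omega)$. By a \emph{submodel} we mean an elementary submodel of $(H(\Omega),\in,\lhd)$ which is closed under $\ka$-sequences and contains, as elements, the fixed cardinals, $L$, $I$, $K$, $\bbA$, $\dot\calU$ and the relation ``$o$ is $a$-local''. In $W$ choose two chains of submodels, each increasing under both $\in$ and $\subseteq$:
\begin{itemize}
\item $\langle M_\eps:\eps<\sigma\rangle$, with $|M_\eps|=\lambda$ and $\lambda\subseteq M_0$;
\item $\langle N_\gamma:\gamma<\tau\rangle$, with $|N_\gamma|=\Gamma$, $\Gamma\subseteq N_0$ and $\langle M_\eps:\eps<\sigma\rangle\in N_0$.
\end{itemize}
If $\Gamma^{<\sigma}=\Gamma$, take them all closed under sequences of length $<\sigma$. Put
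\[
N=\bigcup_{\eps<\sigma}M_\eps\cap\bigcup_{\gamma<\tau}N_\gamma,\qquad\QQ=\PP\cap N.
\]
Since $\lhd$ provides definable Skolem functions, $N$ is a submodel. It has size $\Gamma$ and includes $\Gamma$, $L$ and $I$. If $\Gamma^{<\sigma}=\Gamma$, it is closed under sequences of length $<\sigma$.

\begin{lem}\label{submodel}
\leavevmode
\begin{enumerate}
\item $M_\eps\cap N_\gamma\in N$ for all $\eps<\sigma$ and $\gamma<\tau$.
\item For each $\gamma<\tau$ there is $\xi_\gamma\in N\setminus N_\gamma$ with $w(\xi_\gamma)=0$.
\item $\QQ\lessdot\PP$. The poset $\QQ$ is $\ka$-directed closed and $\ka^+$-cc, has size $\Gamma$, and forces $2^\ka=\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\lambda=\Gamma^+$, the set $\zeta=N_\gamma\cap\lambda$ is an ordinal below $\lambda$. It belongs to $M_0\cap N_{\gamma+1}\subseteq N$. The $\lhd$-least bijection $f:\lambda\to M_\eps$ belongs to $M_{\eps+1}\cap N_0$, and so $M_\eps\cap N_\gamma=f[\zeta]\in N$. By genericity, $w(\xi)=0$ for unboundedly many $\xi<\lambda$. The least such $\xi\ge\zeta$ witnesses (2).

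By elementarity, compatibility in $\QQ$ agrees with compatibility in $\PP$. So a maximal antichain of $\QQ$ has size $\le\ka$ and belongs to $N$. By elementarity it is maximal in $\PP$. The union of a directed subset of $\QQ$ of size $<\ka$ lies in both $\PP$ and $N$. Finally, $N$ contains $\Gamma$ many local base nodes by Lemma~\ref{local}(4), and there are only $\Gamma^\ka=\Gamma$ names built from conditions in $\QQ$.
\end{proof}

\section{The generalized cardinal characteristics}

Let $G$ be $\bbA$-generic over $W$ and put $W^*=W[G\cap\QQ]$. As $\QQ\lessdot\bbA$, every $\QQ$-extension of $W$ has this form. The subsets of $\ka$ in $W^*$ are exactly the values of the local names in $N$. In particular, $x_t\in W^*$ for every local node $t\in N$. All characteristics in this section are computed in $W^*$.

\subsection{The splitting and reaping numbers}

\begin{defn}
A set $X$ \emph{splits} $Y\in[\ka]^\ka$ if $Y\cap X$ and $Y\setminus X$ are both unbounded. The number $\frs(\ka)$ is the least size of a family such that each $Y\in[\ka]^\ka$ is split by one of its members. The number $\frr(\ka)$ is the least size of a subfamily of $[\ka]^\ka$ whose members are not all split by a single set.
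\end{defn}

\begin{prop}\label{sr}
$\frs(\ka)=\sigma$ and $\frr(\ka)=\rho$.
\end{prop}

\begin{proof}
For $i<\rho$ let $c_i=x_{(i,\xi_0)}\in W^*$. Every unbounded $Y\in W^*$ has an $a$-local name for some $a\in I$. By Lemma~\ref{local}(4) and Corollary~\ref{split}, $c_i$ splits $Y$ for all $i\notin a$. Since $|a|<\sigma$, the family $\{c_i:i<\sigma\}$ shows that $\frs(\ka)\le\sigma$. Since fewer than $\rho$ members of $I$ do not cover $\rho$, we also get $\frr(\ka)\ge\rho$.

For $(a,\ell,\eps)\in I\times L\times\sigma$, the set of $a$-local $\ell$-names in $M_\eps$ belongs to $N$. By Lemma~\ref{reap} and elementarity, there is a local node $t(a,\ell,\eps)\in N$ whose generic set is split by none of their values. Any fewer than $\sigma$ subsets of $\ka$ in $W^*$ have names in one such set. Hence $\frs(\ka)\ge\sigma$, and the sets $x_{t(a,\ell,\eps)}$ show that $\frr(\ka)\le|I\times L\times\sigma|=\rho$.
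\end{proof}

\subsection{The ultrafilter number}

\begin{defn}
A \emph{base} for an ultrafilter is a subfamily such that every member of the ultrafilter includes a member of the subfamily. The number $\fru(\ka)$ is the least size of a base for a uniform ultrafilter on $\ka$. No completeness is required of the ultrafilter.
\end{defn}

\begin{prop}\label{u}
$\fru(\ka)=\mu$. If $\ka>\omega$, some normal ultrafilter has a base of size $\mu$.
\end{prop}

\begin{proof}
Let $\calU$ be the value of $\dot\calU$ in $W[G\cap\PP]$. For $d=(a,\ell,\eps,\gamma)\in I\times L\times\sigma\times\tau$, put
\[
F_d=\{\dot X\in M_\eps\cap N_\gamma:\dot X\text{ is an $a$-local $\ell$-name and }\Vdash_\PP\dot X\in\dot\calU\}.
\]
This set is admissible, because $\dot\calU$ is forced to be uniform and $\ka$-complete and $\PP\lessdot\bbA$. It has size $\le\Gamma$, and it belongs to $N$ by Lemma~\ref{submodel}(1). By Lemma~\ref{local}(3) there is a local node $t_d=(\ell,F_d,e)\in N$. By the choice of $\dot\calU$, we have $x_{t_d}\in\calU$.

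Let $X\in\calU\cap W^*$ have the local name $\dot X\in N$. By elementarity, $N$ contains a local name for whichever of $\dot X$ and its complement belongs to $\dot\calU$. This name lies in some $F_d$ and has value $X$, so $x_{t_d}\subseteq^*X$. Thus the family of all sets $x_{t_d}\setminus\alpha$ with $\alpha<\ka$, which belongs to $W^*$, generates $\calU\cap W^*$ there. Consequently $\calU\cap W^*$ is a uniform $\ka$-complete ultrafilter in $W^*$, normal if $\ka>\omega$, with a base of size at most $\rho\cdot\tau=\mu$.

It remains to show that $\fru(\ka)\ge\mu$. If $\mu=\rho$, this follows from Proposition~\ref{sr}, since no set splits all members of a base. So assume that $\mu>\rho$. Then $\tau=\mu$ and $\sigma<\rho$.

Work in $W$. Suppose that $\chi<\mu$ and that $q_0\in\QQ$ forces $\{\dot Y_\eta:\eta<\chi\}$ to be a base for a uniform ultrafilter. We may take the $\dot Y_\eta$ to be local names in $N$ which have value $\ka$ whenever $q_0$ is not in the generic filter. Then the trivial condition of $\QQ$, and hence of $\bbA$, forces each $\dot Y_\eta\cap\dot Y_{\eta'}$ to be unbounded.

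As $\mu$ is regular, all the $\dot Y_\eta$ lie in one $N_\gamma$. Whenever $\dot Y_\eta$ is $a$-local and $\dot Y_{\eta'}$ is $b$-local, the set $D(\dot Y_\eta,\dot Y_{\eta'},a,b)$ is an element of $N_\gamma$. By Lemma~\ref{key} it has size $\le\Gamma$, so it is a subset of $N_\gamma$. Hence $\xi=\xi_\gamma$ belongs to none of these sets.

For each $i<\rho$, the set $x_{(i,\xi)}$ is added by $\QQ$. So $q_0$ forces that some member of the base is included in it or in its complement. Choose $p_i\in\QQ$ and $\eta_i<\chi$ such that $p_i$ decides $(i,\xi)$ on $\dot Y_{\eta_i}$. Choose $a_i\in I$ such that $i\in a_i$ and both $p_i$ and $\dot Y_{\eta_i}$ are $a_i$-local. By Theorem~\ref{free} and Lemma~\ref{basic}(4), there are $i\ne i'$ such that $i\notin a_{i'}$, $i'\notin a_i$, and $p_i$ and $p_{i'}$ are aligned. Then $\xi\in D(\dot Y_{\eta_i},\dot Y_{\eta_{i'}},a_i,a_{i'})$, a contradiction.
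\end{proof}

\subsection{Unbounded and dominating families, and the meager ideal}

\begin{defn}
For $f,f'\in\ka^\ka$ let $f\le^*f'$ if $f(\alpha)\le f'(\alpha)$ for all but boundedly many $\alpha$. The numbers $\frb(\ka)$ and $\frd(\ka)$ are the least sizes of an unbounded and of a cofinal subset of $(\ka^\ka,\le^*)$. The ideal $\calM_\ka$ consists of the unions of $\ka$ nowhere dense subsets of $2^\ka$, in the topology generated by the sets $\{x:s\subseteq x\}$ for $s\in2^{<\ka}$. Its invariants $\add$, $\cov$, $\non$ and $\cof$ are defined as usual.
\end{defn}

For $\ka=\omega$ and for strongly inaccessible $\ka$ the following hold (see \cite{Bla,BBFM}):
\begin{equation}\label{cichon}
\begin{aligned}
\frb(\ka)&\le\non(\calM_\ka), &\qquad \add(\calM_\ka)&=\min\{\frb(\ka),\cov(\calM_\ka)\},\\
\cov(\calM_\ka)&\le\frd(\ka), &\qquad \cof(\calM_\ka)&=\max\{\frd(\ka),\non(\calM_\ka)\}.
\end{aligned}
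\end{equation}
Fix in $N$ a strictly increasing sequence $\langle\ell_\eta:\eta<\beta\rangle$ in $L$ with $\eta\in\ell_\eta$. It has no upper bound in $L$.

\begin{prop}\label{bd}
$\frb(\ka)=\add(\calM_\ka)=\non(\calM_\ka)=\beta$ and $\frd(\ka)=\cov(\calM_\ka)=\cof(\calM_\ka)=\delta$.
\end{prop}

\begin{proof}
The set $x_{h_\ell}$ is unbounded and is almost included in every member of the filter $\mathcal H$ of $W[G_\ell]$. So the function
\[
f_\ell(\alpha)=\min\{\alpha'':\langle\alpha',\alpha''\rangle\in x_{h_\ell}\text{ for some }\alpha'\ge\alpha\}
\]
is total and dominates every increasing function in $W[G_\ell]$. It belongs to $W^*$. Any fewer than $\beta$ functions of $W^*$ lie in a single $W[G_\ell]$. Hence $\frb(\ka)\ge\beta$ and $\frd(\ka)\le|L|=\delta$.

Let $y_\ell=x_{(\ell,\emptyset,\emptyset)}\in W^*$. Each meager set of $W^*$ is covered by $\ka$ closed nowhere dense sets which are coded in some $W[G_\ell]$. By Lemma~\ref{generic}(3) it omits $y_{\ell'}$ whenever $\ell'\not\subseteq\ell$. So $\{y_{\ell_\eta}:\eta<\beta\}$ is not meager, and $\non(\calM_\ka)\le\beta$. Since fewer than $\delta$ members of $L$ do not cover $\delta$, we also have $\cov(\calM_\ka)\ge\delta$. Now apply \eqref{cichon}.
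\end{proof}

\subsection{Almost disjoint families and pseudointersections}

\begin{defn}
The number $\fra(\ka)$ is the least size of a family of at least $\ka$ unbounded subsets of $\ka$ which is maximal with respect to having bounded pairwise intersections. A family has the \emph{strong intersection property} if any fewer than $\ka$ of its members have unbounded intersection. The number $\frp(\ka)$ is the least size of such a family for which no unbounded set is almost included in all members.
\end{defn}

\begin{prop}\label{ap}
$\fra(\ka)=\beta$. If $\Gamma^{<\sigma}=\Gamma$ holds in $W$, then $\frp(\ka)=\sigma$.
\end{prop}

\begin{proof}
Since $\frb(\ka)\le\fra(\ka)$ (see \cite{Bla,BFFM}), it suffices to find a maximal family of size $\beta$. We follow Hechler's method \cite{He72}. For $\eta<\beta$ define $t_\eta=(\ell_\eta,F_\eta,\emptyset)$ recursively, where $F_\eta$ consists of the canonical names for the sets $\ka\setminus x_{t_{\eta'}}$ with $\eta'<\eta$. The set $F_\eta$ is admissible because stems can always be lengthened by zeros. These nodes have empty support, are local by Lemma~\ref{local}, and belong to $N$. The sets $x_{t_\eta}$ are unbounded and have bounded pairwise intersections.

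Let $Y\in W^*$ be unbounded, say $Y\in W[G_\ell]$. Let $\eta$ be least such that $\ell_\eta$ is not strictly below $\ell$. Then $F_\eta$ consists of $\ell$-names. If $Y\cap x_{t_{\eta'}}$ is bounded for all $\eta'<\eta$, then Lemma~\ref{generic}(1) shows that $Y\cap x_{t_\eta}$ is unbounded. So the family is maximal.

Now let $\Gamma^{<\sigma}=\Gamma$ in $W$, and take a family in $W^*$ of size $<\sigma$ with the strong intersection property. It is named by a set $F\in W$ of fewer than $\sigma$ local names in $N$. We may assume that the trivial condition forces the strong intersection property, by giving the names the value $\ka$ when it fails. For some $a$ and $\ell$, all members of $F$ are $a$-local $\ell$-names, and $F\in N$ by the closure of $N$. Lemma~\ref{local}(3) gives a local node $(\ell,F,e)\in N$, whose generic set is almost included in all members of the family. Thus $\frp(\ka)\ge\sigma$.

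Conversely, for each $i<\sigma$ take whichever of $c_i$ and $\ka\setminus c_i$ belongs to $\calU$. These sets have the strong intersection property. Since every unbounded set is split by one of them, they witness $\frp(\ka)\le\sigma$.
\end{proof}

\section{Applications}

We first remove the preliminary forcing and the assumption on $2^\Gamma$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $V_0$ be the given model, and let $V$ be its extension by $\Add(\Gamma^+,1)$. Then $V$ is prepared and satisfies $2^\Gamma=\Gamma^+$ as well as (a) and (b). Construct $W$ and $\QQ$ over $V$. By Lemma~\ref{submodel} and Propositions~\ref{sr}, \ref{u}, \ref{bd} and~\ref{ap}, the poset $\QQ$ is as required in $W$.

The models $V_0$ and $W$ have the same $\Gamma$-sequences of ordinals. Replace $\QQ$ by an isomorphic poset with underlying set $\Gamma$. Then $\QQ\in V_0$, and it is $\ka$-directed closed and $\ka^+$-cc there. Let $H$ be $\QQ$-generic over $W$. A subset of $\Gamma$ in $W[H]$ has a name coded by a subset of $\Gamma\times\QQ$, so it belongs to $V_0[H]$. As $2^\ka=\Gamma$ in $W[H]$, the two extensions have the same subsets of $\ka$ and the same families of such subsets, with the same cardinalities. So they agree on all the assertions of the theorem. Every condition belongs to some such $H$, and hence $\QQ$ is as required in $V_0$.
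\end{proof}

If GCH holds from $\ka$ upward, then hypothesis (a) is satisfied by all regular cardinals $\ka<\sigma\le\beta\le\delta\le\rho\le\Gamma$. The Laver preparation preserves this part of GCH, and $\ka$ remains supercompact after the forcing of Theorem~\ref{main}.

\begin{coroll}
Assume GCH and let $\ka$ be supercompact. Every assignment of regular cardinals above $\ka$ to the six terms of \eqref{chain} which respects \eqref{chain}, and which does not have $\frs(\ka)=\frr(\ka)<\fru(\ka)$, is realized in a forcing extension that preserves the supercompactness of $\ka$ and all cofinalities $\ge\ka$. In particular, one can force
\[
\ka^+<\frs(\ka)<\frb(\ka)<\frd(\ka)<\frr(\ka)<\fru(\ka)<2^\ka .
\]
\end{coroll}

This answers the question of Benhamou and Goldberg on $\frd(\ka)<\fru(\ka)<2^\ka$. Taking $\ka=\omega$ and $\sigma=\beta=\delta=\aleph_1$, we obtain the following.

\begin{coroll}
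Assume GCH. If $\aleph_2\le\rho\le\mu\le\Gamma$, where $\rho$ and $\mu$ are regular and $\cf(\Gamma)>\omega$, then some ccc poset forces $\frr=\rho$, $\fru=\mu$ and $2^{\aleph_0}=\Gamma$.
\end{coroll}

For regular values at a supercompact $\ka$, one pattern remains undecided: we do not know whether $\frs(\ka)=\frr(\ka)<\fru(\ka)$ is consistent, and in particular whether $\frr(\ka)=\ka^+<\fru(\ka)$ is. The hypothesis $\sigma<\rho$ was used exactly once, for the free set in Proposition~\ref{u}. Theorem~\ref{main} also does not cover singular values of $\fru(\ka)$ above $\frr(\ka)$.

\begin{thebibliography}{99}

\bibitem{BCGHP} T. Benhamou, J. Cummings, G. Goldberg, Y. Hayut, A. Poveda, Isomorphism classes of generating sets, arXiv:2504.18381.

\bibitem{BG} T. Benhamou, G. Goldberg, Measures that violate the generalized continuum hypothesis, arXiv:2503.20094.

\bibitem{BNG} O. Ben-Neria, S. Garti, On configurations concerning cardinal characteristics at regular cardinals, arXiv:1905.06067.

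\bibitem{Bla} A. Blass, Combinatorial cardinal characteristics of the continuum, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{BBFM} J. Brendle, A. Brooke-Taylor, S.-D. Friedman, D. C. Montoya, Cicho\'n's diagram for uncountable cardinals, Israel J. Math. 225 (2018) 959--1010.

\bibitem{BFFM} A. D. Brooke-Taylor, V. Fischer, S. D. Friedman, D. C. Montoya, Cardinal characteristics at $\ka$ in a small $\fru(\ka)$ model, Ann. Pure Appl. Logic 168 (2017) 37--49; arXiv:1511.02687.

\bibitem{Cum} J. Cummings, Iterated forcing and elementary embeddings, in: Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{CS} J. Cummings, S. Shelah, Cardinal invariants above the continuum, Ann. Pure Appl. Logic 75 (1995) 251--268.

\bibitem{DzS} M. D\v{z}amonja, S. Shelah, Universal graphs at the successor of a singular cardinal, J. Symbolic Logic 68 (2003) 366--388.

\bibitem{GaS} S. Garti, S. Shelah, Partition calculus and cardinal invariants, arXiv:1112.5772.

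\bibitem{GKMS1} M. Goldstern, J. Kellner, D. A. Mej\'ia, S. Shelah, Cicho\'n's maximum without large cardinals, J. Eur. Math. Soc. 24 (2022) 3951--3967.

\bibitem{GKMS2} M. Goldstern, J. Kellner, D. A. Mej\'ia, S. Shelah, Preservation of splitting families and cardinal characteristics of the continuum, arXiv:2007.13500.

\bibitem{GoS} M. Goldstern, S. Shelah, Ramsey ultrafilters and the reaping number---$\mathrm{Con}(\frr<\fru)$, Ann. Pure Appl. Logic 49 (1990) 121--142.

\bibitem{Haj} A. Hajnal, Proof of a conjecture of S. Ruziewicz, Fund. Math. 50 (1961) 123--128.

\bibitem{He72} S. H. Hechler, Short complete nested sequences in $\beta N\setminus N$ and small maximal almost-disjoint families, General Topology Appl. 2 (1972) 139--149.

\bibitem{He74} S. H. Hechler, On the existence of certain cofinal subsets of ${}^\omega\omega$, in: Axiomatic Set Theory, Proc. Sympos. Pure Math. 13, Part II, Amer. Math. Soc., 1974, 155--173.

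\bibitem{Lav} R. Laver, Making the supercompactness of $\ka$ indestructible under $\ka$-directed closed forcing, Israel J. Math. 29 (1978) 385--388.

\bibitem{RS1} D. Raghavan, S. Shelah, Two inequalities between cardinal invariants, Fund. Math. 237 (2017) 187--200.

\bibitem{RS2} D. Raghavan, S. Shelah, Two results on cardinal invariants at uncountable cardinals, arXiv:1801.09369.

\end{thebibliography}

\end{document}
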